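\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\aver}[1]{\langle#1\rangle}
\newcommand{\Dif}{\mathrm{D}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
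\newcommand{\KAM}{\mathrm{KAM}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\sform}{\boldsymbol{\omega}}
\newcommand{\aform}{\boldsymbol{a}}
\allowdisplaybreaks

\begin{document}

\title[Optimal regularity of the forcing in KAM theory]{Optimal Regularity of the Forcing in QP-Time-Dependent KAM Theory for Lagrangian Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a-posteriori KAM theorems for Lagrangian tori of Hamiltonians with $n$ degrees of freedom that depend quasi-periodically (QP) on time through $\ell$ angles. The Hamiltonian is only $C^s$ in the phase space variables and $C^r$ in the angles. For almost every frequency vector the theorem holds if and only if
\[
\frac{n+1}{s}+\frac{\ell-1}{\min\{r,s\}}<\frac12 .
\]
In particular, the critical regularity of the forcing is $2(\ell-1)$ for every $n$, while the classical isotropic threshold is $2(n+\ell)$.

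We then determine the critical regularity of the forcing for every non-resonant frequency vector. It is the exponent of a Diophantine condition on the cube of one small divisor times a second one. For analytic data, the same scheme replaces the smallness factor $\gamma^4\rho^{4\tau}$ in the theorem of Calleja, Haro and Porras by $\gamma^2\rho^{2\tau+1}$, and allows different widths of analyticity in the two groups of angles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Kolmogorov's theorem \cite{Kol54} asserts that non-degenerate Diophantine tori of an integrable Hamiltonian survive small perturbations. In its a-posteriori form, developed with the parameterization method by de la Llave, Gonz\'alez, Jorba and Villanueva \cite{LGJV05}, no integrable system is needed: a non-degenerate torus that almost solves the invariance equation lies near a true solution.

Models from celestial mechanics and plasma physics often include an external forcing with frequencies $\alpha\in\RR^\ell$, so that the Hamiltonian $h(z,\vp)$ depends on angles $\vp\in\TT^\ell$. Calleja, Haro and Porras \cite[Theorem 3.1]{CHP25} proved an a-posteriori theorem for Lagrangian tori of such systems, with internal frequencies $\omega\in\RR^n$. They assume that $h$ is analytic in all variables, that $(\omega,\alpha)$ is Diophantine of type $(\gamma,\tau)$, and that the invariance error on a strip of width $\rho$ is small compared with $\gamma^4\rho^{4\tau}$. They point out, without proof, that this factor can be relaxed to $\gamma^2\rho^{2\tau+1}$. That is the factor obtained for autonomous systems by Figueras and Haro \cite{FH24}; see also Villanueva \cite{Vil17}.

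Analyticity has long been known to be dispensable. By work of Moser \cite{Mos70}, P\"oschel \cite{Pos80} and Salamon \cite{Sal04}, more than $2\tau+2$ derivatives suffice. Albrecht \cite{Alb07} reached the endpoint for the least value of $\tau$ under a Dini condition, and \cite{Pau26} is a recent refinement. Cheng and Wang \cite{CW13} showed that fewer than $2N$ derivatives do not suffice for $N$ frequencies. These results ask for the same regularity in all the angles, which for a forced system amounts to at least $2(n+\ell)$ derivatives. The angles $\vp$, however, are never changed by the construction. In applications they also play a different role from $z$: the model is usually smooth in $z$, whereas the forcing is an external signal. So it is natural to ask how regular the forcing has to be.

We answer this question. Under the Diophantine condition of \cite{CHP25}, it is enough that $h$ be $C^s$ in $z$ and $C^r$ in $\vp$, with $r\le s$ and $1/s+\tau/r<1/2$ (Theorem \ref{th:finite}). For almost every frequency we find the exact set of admissible pairs $(s,r)$, boundary included (Theorem \ref{th:ae}). For instance, a smooth system with two forcing frequencies needs only a $C^{2+\ep}$ forcing, in any number of degrees of freedom, and $C^2$ is not enough.

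For an individual frequency, the critical value of $r$ is not read from the small divisors $d(k,m)=k\cdot\omega+m\cdot\alpha$ one at a time. Two harmonics $(k,m)$ and $(k,m+m')$ beat against each other. They modulate the internal frequency by an amount proportional to $d(k,m)^{-3}$, and this modulation accumulates over a time $|m'\cdot\alpha|^{-1}$. We prove that this effect and the ordinary resonances are the only obstructions, and obtain the critical exponent for every non-resonant frequency (Theorem \ref{th:every}). The main new ingredient is to carry through the iteration a primitive of the oscillating part of the torsion. An integration by parts against this primitive limits the accumulation of small divisors in the direction of the forcing.

Several tools are borrowed. The passage from an approximate torus to normal form coordinates is in the spirit of Berti and Bolle \cite{BB15}. The correction step refines Kolmogorov's, and it is combined with analytic smoothing as in \cite{Mos70,Sal04}. Proposition \ref{pr:destroy} adapts the variational mechanism of \cite{Bes00,CW13}. Unlike \cite{CHP25}, we do not tabulate numerical constants.

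Section \ref{sec:back} fixes the notation and Section \ref{sec:thm} states the results. Section \ref{sec:lemmas} treats the cohomological equations and builds coordinates around an approximate torus. The existence theorems are proved in Section \ref{sec:proof} and their converses in Section \ref{sec:converse}. The arithmetic facts are collected in an appendix.

\section{Background and preliminary constructions}\label{sec:back}

\subsection{Notation}
Let $n,\ell\ge1$ and $\TT=\RR/\ZZ$. We write $|\cdot|$ for the maximum norm and its operator norm, and $|\cdot|_2$ for the Euclidean norm. We put $|m|_+=\max\{1,|m|\}$ and $|m,m'|_+=\max\{1,|m|,|m'|\}$. For a function $u$ of $(\te,\vp)\in\TT^n\times\TT^\ell$, $\aver u$ is its average and $[u](\vp)$ is its average in $\te$ only. The strip $\TT_{\rho,\sigma}$ is defined by $|\mathrm{Im}\,\te|<\rho$, $|\mathrm{Im}\,\vp|<\sigma$, and $\norm\cdot_{\rho,\sigma}$ is the supremum norm on it. Analytic functions are real for real arguments. With the usual H\"older norms, we set
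\[
\norm h_{C^{s,r}}=\sup_\vp\norm{h(\cdot,\vp)}_{C^s}+\sup_z\norm{h(z,\cdot)}_{C^r}.
\]
No mixed derivatives are required. For Hamiltonians we always take $s>2$ and $r>0$.

The frequency vector $(\omega,\alpha)\in\RR^n\times\RR^\ell$ is always non-resonant, that is,
\[
d(k,m):=k\cdot\omega+m\cdot\alpha\ne0\qquad\text{for all }(k,m)\in(\ZZ^n\times\ZZ^\ell)\setminus\{0\}.
\]
For $0<\gamma\le1$ and $\tau_1,\tau_2\ge0$, it belongs to $\DC(\gamma,\tau_1,\tau_2)$ if
\begin{equation}\label{eq:DC}
|d(k,m)|\ge\gamma\,|k|_+^{-\tau_1}\,|k,m|_+^{-\tau_2}\qquad\text{for all }(k,m)\neq0 .
\end{equation}
Up to the choice of norm, the condition in \cite{CHP25} is the case $\tau_1=0$, $\tau_2=\tau$. We write $X=\omega\cdot\partial_\te+\alpha\cdot\partial_\vp$, which is $-\mathfrak L_{\omega,\alpha}$ in \cite{CHP25}. If $\aver v=0$, then $X^{-1}v$ denotes the zero-average solution of $Xu=v$.

\subsection{QP Hamiltonian systems, invariant tori and torsion}
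Let $\cM$ be an open subset of $\TT^{n_1}\times\RR^{2n-n_1}$, with a Riemannian metric $G$ and an exact symplectic form $\sform=\dif\aform$, where $\aform=a(z)\cdot\dif z$. The matrix of $\sform$ is $\Omega=(\Dif a)^\top-\Dif a$. A Hamiltonian $h:\cM\times\TT^\ell\to\RR$ defines the system
\begin{equation}\label{eq:system}
\dot z=Z_h(z,\vp):=\Omega(z)^{-1}\nabla_zh(z,\vp),\qquad\dot\vp=\alpha .
\end{equation}
An \emph{invariant torus} is a map $K:\TT^n\times\TT^\ell\to\cM$, continuous together with $\Dif_\te K$, such that all the curves $t\mapsto(K(\te+\omega t,\vp+\alpha t),\vp+\alpha t)$ solve \eqref{eq:system}. It is \emph{Lagrangian} if $K(\cdot,\vp)^*\sform=0$ for all $\vp$. Two tori $K,K'$ are \emph{$\eta$-close} if
\[
\norm{K'-K}_{C^0}+\norm{\Dif_\te K'-\Dif_\te K}_{C^0}\le\eta .
\]

Given a smooth $K$, its \emph{invariance error} is $E=Z_h(K,\vp)-XK$. We use the frame of \cite{CHP25}, in which $\Omega$ and $G$ are evaluated at $K$:
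\begin{gather*}
L=\Dif_\te K,\qquad B=(L^\top GL)^{-1},\qquad\tilde N=-\Omega^{-1}GLB,\\
A=-\tfrac12\tilde N^\top\Omega\tilde N,\qquad N=LA+\tilde N .
\end{gather*}
Note that $\tilde N^\top\Omega L=I$. The \emph{torsion} is
\begin{equation}\label{eq:T}
T=N^\top\Omega\,\big(\Dif_zZ_h(K,\vp)N-XN\big).
\end{equation}
The theorem of \cite{CHP25} is stated with an algebraic expression that differs from \eqref{eq:T} by $O(\gamma^{-1}\rho^{-\tau-1}\norm E_{\rho,\rho})$; see \cite[Section 4.4]{CHP25}. This difference is small under the smallness condition of Theorem \ref{th:analytic}, so in that setting either matrix can be used.

\section{A-posteriori KAM theorems with optimal regularity}\label{sec:thm}

The following hypotheses involve a constant $\Lambda\ge1$ and a set $\mathbb S$, which is either $\TT^n\times\TT^\ell$ or a strip $\TT_{\rho,\sigma}$.
\begin{itemize}
\item[$H_1$] The maps $a,\Omega,\Omega^{-1},G$ are analytic and bounded by $\Lambda$ on a complex open set $\cB$ whose real part is $\cM$.
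\item[$H_2$] We have $K(\mathbb S)\subset\cB$ and $\dist(K(\mathbb S),\partial\cB)\ge1/\Lambda$. Moreover $|L|,|B|\le\Lambda$ on $\mathbb S$.
\item[$H_3$] The averaged torsion is invertible, and $|\aver T^{-1}|\le\Lambda$.
\end{itemize}

\subsection{Finitely differentiable Hamiltonians}
We give a name to the a-posteriori statement, since we want to know exactly when it is true.

\begin{definition}\label{def:KAM}
The vector $(\omega,\alpha)$ has property $\KAM(s,r)$ if there is an integer $p_0$ such that, for all $\Lambda\ge1$ and $\eta>0$, some $\ep>0$ has the following property. Whenever $H_1$--$H_3$ hold on $\TT^n\times\TT^\ell$ and
\[
\norm h_{C^{s,r}}\le\Lambda,\qquad\norm{\Dif K}_{C^{p_0}}\le\Lambda,\qquad\norm E_{C^0}\le\ep,
\]
there is an invariant Lagrangian torus $K_\infty$ that is $\eta$-close to $K$.
\end{definition}

\begin{theorem}[Diophantine frequencies]\label{th:finite}
Let $(\omega,\alpha)\in\DC(\gamma,\tau_1,\tau_2)$ and $r\le s$. If
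\[
\frac{\tau_1+1}s+\frac{\tau_2}r<\frac12,
\]
then $\KAM(s,r)$ holds. Moreover, $K_\infty\in C^{\lambda s,\lambda r}$ whenever $0<\lambda<1-\frac{2\tau_1+1}s-\frac{2\tau_2}r$.
\end{theorem}

\begin{theorem}[Almost every frequency]\label{th:ae}
Let $s>2$ and $r>0$. If
\begin{equation}\label{eq:region}
\frac{n+1}s+\frac{\ell-1}{\min\{r,s\}}<\frac12,
\end{equation}
then $\KAM(s,r)$ holds for almost every $(\omega,\alpha)$. Otherwise it fails for almost every $(\omega,\alpha)$.
\end{theorem}

For $r\ge0$, we say that $(\omega,\alpha)$ satisfies $(\mathcal C_r)$ if there are $\gamma>0$ and $\tau_0\ge0$ such that
\begin{equation}\tag{$\mathcal C_r$}
|d(k,m)|^3\,|d(k',m')|\ge\frac{\gamma}{|k,k'|_+^{\tau_0}\;|m|_+^{r}\;|m,m'|_+^{r}}
\end{equation}
whenever $k\ne0$ and $(k',m')\ne0$. Let $r_*(\omega,\alpha)\in[0,\infty]$ be the infimum of these $r$.

\begin{theorem}[Every frequency]\label{th:every}
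Let $(\omega,\alpha)$ be non-resonant. If $r>r_*(\omega,\alpha)$, then $\KAM(s,r)$ holds for all large $s$. If $0<r<r_*(\omega,\alpha)$, then $\KAM(s,r)$ fails for every $s$.
\end{theorem}

\begin{proposition}[Values of the critical exponent]\label{pr:values}
\leavevmode
\begin{enumerate}
\item On $\DC(\gamma,\tau_1,\tau_2)$ we have $r_*\le2\tau_2$. If $(\omega,\alpha)$ is not Diophantine, then $r_*=\infty$.
\item For almost every $(\omega,\alpha)$ we have $r_*=2(\ell-1)$.
\item Let $\ell=2$, and assume that $\tau_\alpha=\inf\{\tau:\inf_{m\ne0}|m|^\tau|m\cdot\alpha|>0\}$ is finite. Then, for almost every $\omega$,
\[
r_*(\omega,\alpha)=\max\Big\{\tau_\alpha,\ \frac{3+\tau_\alpha}2\Big\}.
\]
\end{enumerate}
\end{proposition}

In (3), the small divisors taken one at a time suggest the value $\max\{2,\tau_\alpha\}$. For $1<\tau_\alpha<3$ the true value is strictly larger than that, and strictly smaller than the value $2\tau_\alpha$ that Theorem \ref{th:finite} gives.

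\begin{remark}
In all the negative statements, $K$ is exactly invariant for a smooth Hamiltonian. We add smooth potentials that tend to zero in $C^{s,r}$ and show that no invariant torus is close to $K$. When $r\le s$ and \eqref{eq:region} is strictly reversed, Proposition \ref{pr:destroy} also excludes every invariant Lagrangian graph with the given frequency. For frequencies in the exceptional null set, we do not decide the endpoint $r=r_*$, nor the least admissible $s$.
\end{remark}

\subsection{Analytic Hamiltonians}

\begin{theorem}\label{th:analytic}
Let $(\omega,\alpha)\in\DC(\gamma,\tau_1,\tau_2)$, $0<\sigma\le\rho\le1$ and $0<\lambda<1$. Let $K$ be analytic on $\TT_{\rho,\sigma}$ and assume $H_1$--$H_3$ there. Assume that $h$ is analytic, with $|Z_h|,|\Dif_zZ_h|\le\Lambda$, on
\[
\{(z,\vp):|z-K(\te,\vp)|<\rho/\Lambda\text{ for some $\te$ with }(\te,\vp)\in\TT_{\rho,\sigma}\}.
\]
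There is $\mathfrak C=\mathfrak C(n,\ell,\tau_1,\tau_2,\Lambda,\lambda)$ such that, if
\begin{equation}\label{eq:small}
\mu:=\frac{\norm E_{\rho,\sigma}}{\gamma^2\rho^{2\tau_1+1}\sigma^{2\tau_2}}\le\frac1{\mathfrak C},
\end{equation}
then there is an invariant Lagrangian torus $K_\infty$, analytic on $\TT_{\lambda\rho,\lambda\sigma}$, with
\[
\norm{K_\infty-K}_{\lambda\rho,\lambda\sigma}\le\mathfrak C\mu\rho,\qquad\norm{\Dif_\te K_\infty-\Dif_\te K}_{\lambda\rho,\lambda\sigma}\le\mathfrak C\mu .
\]
\end{theorem}

For $\tau_1=0$, $\tau_2=\tau$ and $\sigma=\rho$, this is the improvement anticipated in \cite{CHP25}. Its optimality is discussed in Remark \ref{rm:sharp}.

\section{Lemmas on small divisors and approximately invariant tori}\label{sec:lemmas}

\subsection{Smoothing and cohomological equations}
Fix a smooth even function $\chi:\RR\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For bounded functions of $(z,\vp)$, where $z$ may include angles, let $\cS_{\rho,\sigma}$ be the Fourier multiplier $\prod_i\chi(\rho k_i)\prod_i\chi(\sigma m_i)$. It is a convolution with a rescaled Schwartz kernel of integral one whose higher moments vanish. Hence it is uniformly bounded on $C^0$ and satisfies Jackson's inequality
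\begin{equation}\label{eq:Jackson}
\norm{u-\cS_{\rho,\sigma}u}_{C^0}\le C\Big(\rho^s\sup_\vp|u(\cdot,\vp)|_{s}+\sigma^r\sup_z|u(z,\cdot)|_{r}\Big),
\end{equation}
where $|\cdot|_s$ and $|\cdot|_r$ are the top-order H\"older seminorms. If the spectrum of $u$ lies in $\{\rho|k|\le1,\ \sigma|m|\le1\}$, then $u$ is entire and satisfies Bernstein's inequality
\begin{equation}\label{eq:Bernstein}
|\Dif_z^i\Dif_\vp^ju(z,\vp)|\le C\rho^{-i}\sigma^{-j}\,e^{C(|\mathrm{Im}\,z|/\rho+|\mathrm{Im}\,\vp|/\sigma)}\norm u_{C^0}.
\end{equation}

Fix an integer $p\ge0$ and define
\[
\Delta(\rho,\sigma)=\sup_{k\ne0,\ m\in\ZZ^\ell}\frac{1}{|d(k,m)|\,\max\{1,\rho|k|,\sigma|m|\}^{p}} .
\]
Let $\Delta'(\rho,\sigma)$ be the same supremum over all $(k,m)\ne0$. Both are non-increasing in $\rho$ and $\sigma$. Under \eqref{eq:DC}, with $p\ge\tau_1+\tau_2$,
\begin{equation}\label{eq:DeltaDC}
\Delta(\rho,\sigma)\le\Delta'(\rho,\sigma)\le\gamma^{-1}\rho^{-\tau_1}\sigma^{-\tau_2}\qquad(\sigma\le\rho\le1).
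\end{equation}

\begin{lemma}\label{lem:coho}
Let $0<t<\lambda\le1$, and let $v$ be analytic on $\TT_{\lambda\rho,\lambda\sigma}$ with $\aver v=0$. Then
\[
\norm{X^{-1}v}_{(\lambda-t)\rho,(\lambda-t)\sigma}\le Ct^{-p-1}\Delta'(\rho,\sigma)\norm v_{\lambda\rho,\lambda\sigma},
\]
with $C=C(n,\ell,p)$. If $[v]=0$, then $\Delta'$ can be replaced by $\Delta$.
\end{lemma}

\begin{proof}
Write $v=\sum_{i\ge0}v_i$, where $v_0+\dots+v_i=\cS_{2^{-i}\rho,2^{-i}\sigma}v$. Consider a translate of the real torus inside the smaller strip. On it, Cauchy's estimates and \eqref{eq:Jackson} with $s=r=p+1$ give $|v_i|\le C(2^it)^{-p-1}\norm v_{\lambda\rho,\lambda\sigma}$. All harmonics of $v_i$ satisfy $|d(k,m)|^{-1}\le2^{ip}\Delta'$, and the same holds with $\Delta$ if $[v]=0$.

Bohr's inequality \cite{Boh35} states that a finite sum $u(t)=\sum c_je^{\mathrm i\lambda_jt}$ with real $|\lambda_j|\ge\delta$ satisfies $\sup|u|\le\frac\pi{2\delta}\sup|u'|$. We apply it along the lines of direction $(\omega,\alpha)$. It gives $\sup|X^{-1}v_i|\le2^{ip}\Delta'\sup|v_i|$ on the translate, or the same with $\Delta$. Now sum over $i$.
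\end{proof}

\subsection{Symplectic coordinates adapted to the torus}\label{ssec:coord}
We bring the Hamiltonian to the form $\omega\cdot y+F(x,y,\vp)$ in canonical coordinates $(x,y)\in\TT^n\times\RR^n$. The operator $X$ and the averages act on $x$ as they do on $\te$. Functions of $\vp$ alone may be added to a Hamiltonian without changing \eqref{eq:system}. To any such $F$ we associate
\begin{equation}\label{eq:fbT}
f=F|_{y=0}-\big[F|_{y=0}\big],\qquad b=\nabla_yF|_{y=0},\qquad T_F=\Dif_y^2F|_{y=0}.
\end{equation}
The invariance error of the torus $y=0$ is $(b,-\nabla_xf)$. We first describe the construction; the two lemmas below show that it can be carried out.

Put $P_0=L^\top a(K)$ and $\cH_0=h(K,\vp)-a(K)\cdot XK$. Differentiation gives
\begin{equation}\label{eq:P0}
XP_0+\nabla_\te\cH_0=L^\top\Omega E .
\end{equation}
We shall choose a decomposition
\begin{equation}\label{eq:decomp}
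P_0=c_0+\nabla_\te S_0+y_0,
\end{equation}
with $c_0$ constant and $y_0$ small. Since $P_0\cdot\dif\te=K(\cdot,\vp)^*\aform$,
\begin{equation}\label{eq:OmegaL}
\Omega_L:=L^\top\Omega L=(\Dif_\te y_0)^\top-\Dif_\te y_0 .
\end{equation}
For small $\Omega_L$, the contraction principle gives an antisymmetric solution $\hat A$, close to $A$, of $\hat A=A-\frac12\hat A^\top\Omega_L\hat A$. The matrix $\hat N=L\hat A+\tilde N$ is an analytic function of $(K,L)$, and
\[
\hat N^\top\Omega\hat N=0,\qquad\hat N^\top\Omega L=I+\hat A^\top\Omega_L,\qquad\hat N-N=-\tfrac12L\hat A^\top\Omega_L\hat A .
\]

Apply Moser's proof of Darboux's theorem to the forms $\Omega(z+\xi)$ and $\Omega(z)$, using the radial primitive in $\xi$ and keeping $z$ as a parameter. It gives an analytic map $e(z,\xi)=z+\xi+O(|\xi|^2)$ such that $e(z,\cdot)^*\sform$ is the constant form $\Omega(z)$. This map is defined for $\dist(z,\partial\cB)>1/(2\Lambda)$ and $|\xi|<c$, with $c$ and all bounds depending only on $n$ and $\Lambda$. Set
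\[
\Psi(\te,\zeta,\vp)=e\big(K(\te,\vp),\hat N(\te,\vp)\zeta\big).
\]
As $\hat N^\top\Omega\hat N=0$, the form $\Psi^*\aform$ is closed on each $\zeta$-ball. Subtracting the differential of its primitive on these balls, normalized to vanish at $\zeta=0$, we obtain
\[
\vartheta=P\cdot\dif\te+Q\cdot\dif\vp,\qquad\dif\vartheta=\Psi^*\sform .
\]
Let $\cH=h(\Psi,\vp)-P\cdot\omega-Q\cdot\alpha$. At $\zeta=0$ we have $P=P_0$ and $\cH=\cH_0$. Contracting $\dif\vartheta=\Psi^*\sform$ with $\partial_{\zeta_i}$ yields
\[
(\Dif_\zeta P)^\top=M:=(\Dif_\zeta\Psi)^\top\Omega(\Psi)\Dif_\te\Psi,\qquad
\nabla_\zeta\cH=(\Dif_\zeta\Psi)^\top\Omega(\Psi)\big(Z_h(\Psi,\vp)-X\Psi\big).
\]
Where $M$ is close to $I$, we use $x=\te$ and $y=P-c_0-\nabla_\te S_0$ as coordinates, and write $\Xi(x,y,\vp)=\Psi(\te,\zeta,\vp)$. Then $\Xi(\cdot,\cdot,\vp)$ is symplectic and $K=\Xi(\te,y_0,\vp)$.

Along $\dif\vp=\alpha\,\dif t$, the pull-back of $\aform-h\,\dif t$ equals $y\cdot\dif x-(\omega\cdot y+F)\dif t$ up to a closed form, where
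\[
F=\cH+XS_0 .
\]
Thus $\Xi$ sends solutions for $\omega\cdot y+F$ to solutions for $h$. By \eqref{eq:P0} and the formulas above,
\begin{align}
\nabla_\te\big(F(\te,y_0(\te,\vp),\vp)\big)&=L^\top\Omega E-Xy_0,\label{eq:F0}\\
\nabla_yF&=M^{-1}(\Dif_\zeta\Psi)^\top\Omega(\Psi)\big(Z_h(\Psi,\vp)-X\Psi\big).\label{eq:F1}
\end{align}
At $\zeta=0$, the last factor in \eqref{eq:F1} equals $E$, and its $\zeta$-derivative is $\Dif_zZ_h\hat N-X\hat N$.

For a constant $c_*\in(0,1]$ we define
\[
\cU(\rho,\sigma)=\{(x,y,\vp):(x,\vp)\in\TT_{\rho,\sigma},\ y\in\mathbb C^n,\ |y|<c_*\rho\},
\]
and we write $\lambda\,\cU(\rho,\sigma)=\cU(\lambda\rho,\lambda\sigma)$.

\begin{lemma}[Analytic case]\label{lem:NFan}
Assume the hypotheses of Theorem \ref{th:analytic} with $\mu$ small, and fix $\lambda_0<1$. Put $D=\gamma^{-1}\rho^{-\tau_1}\sigma^{-\tau_2}$ and $\norm E=\norm E_{\rho,\sigma}$, so that $\mu=D^2\norm E/\rho$. For a suitable decomposition \eqref{eq:decomp}, $\Xi$ and $F$ are analytic on $\lambda_0\,\cU(\rho,\sigma)$, and there
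\begin{gather*}
|\Dif_{x,y}\Xi|+|\Dif_y^2F|\le C,\qquad|T_F-T|\le C\mu,\\
|f|\le C\rho\norm E,\qquad|b|+|y_0|\le CD\norm E .
\end{gather*}
The constants $C$ and $c_*$ depend only on $n,\ell,\tau_1,\tau_2,\Lambda,\lambda_0$.
\end{lemma}

\begin{proof}
We shrink the domains by a fixed factor a finite number of times. By \eqref{eq:P0}, $\aver{L^\top\Omega E}=0$. Take
\[
y_0=X^{-1}(L^\top\Omega E),\qquad S_0=-X^{-1}(\cH_0-\aver{\cH_0}).
\]
Then $X(P_0-\nabla_\te S_0-y_0)=0$, which gives \eqref{eq:decomp}. Lemma \ref{lem:coho} gives $|y_0|\le CD\norm E\le C\mu\rho$. By \eqref{eq:OmegaL}, $\Omega_L$ and $X\Omega_L$ are $O(\mu)$.

The functions $XK=Z_h-E$ and $XL=\Dif_zZ_hL-\Dif_\te E$ are $O(1)$. Hence $X\hat N=O(1)$, while $\hat N-N$ and $X(\hat N-N)$ are $O(\mu)$. Also $\Dif_\te\hat N=O(1/\rho)$. Therefore, for $|\zeta|<c\rho$,
\[
M=I+O(\mu+|\zeta|/\rho),\qquad\Dif_\zeta M=O(1/\rho),\qquad Z_h(\Psi,\vp)-X\Psi=O(\norm E+|\zeta|).
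\]
For small $c$ and $\mu$, the map $\zeta\mapsto y$ can thus be inverted over a ball of radius comparable to $\rho$ centred at $y=0$. Since $\zeta=O(\rho)$ there, Cauchy's estimates give $\Dif_{x,y}\zeta=O(1)$, and so $\Dif_{x,y}\Xi=O(1)$. By \eqref{eq:F1}, $\nabla_yF=O(\rho)$. Hence $\Dif_y^2F=O(1)$ and $\Dif_y^3F=O(1/\rho)$.

At $y=y_0$, the value of $F$ depends only on $\vp$, by \eqref{eq:F0}. At the same point, \eqref{eq:F1} gives $\nabla_yF=O(\norm E)$ and $\Dif_y^2F=T+O(\mu)$. Taylor's formula from $y_0$ to $0$ now gives the bounds for $b$ and $T_F$, and also $|f|\le CD^2\norm E^2\le C\rho\norm E$.
\end{proof}

In the differentiable case we assume $r\le s$ and use the scales
\[
\rho_j=2^{-j/s},\qquad\sigma_j=2^{-j/r},\qquad\cS_j=\cS_{\rho_j,\sigma_j}\quad(j\ge0),\qquad\cS_{-1}=0 .
\]

\begin{lemma}[Differentiable case]\label{lem:NFdiff}
Let $r\le s$, let $q>s$ be an integer, and put $p_0=q+n+\ell+6$. Consider data as in Definition \ref{def:KAM}, with $\ep$ small. For a suitable decomposition \eqref{eq:decomp}, the following statements hold uniformly in the data.
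\begin{enumerate}
\item The map $\Xi$ is defined for $|y|<c$, with bounded derivatives up to order $q$.
\item The norms $\norm{y_0}_{C^1}$, $\norm f_{C^0}$, $\norm b_{C^0}$ and $\norm{T_F-T}_{C^0}$ tend to zero with $\ep$.
\item After multiplying $F$ by a cut-off supported in $|y|<c$ and equal to $1$ for $|y|\le c/2$, we have $\norm F_{C^0}\le C$ and $\norm{F-\cS_jF}_{C^0}\le C2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\aver{y_0}=0$. For $(k,m)\ne0$, let the Fourier coefficient of $y_0$ be the orthogonal projection on $k^\perp$ of that of $P_0$; for $k=0$ this is the whole coefficient. Then \eqref{eq:decomp} holds. The Fourier series of $y_0$ and $S_0$ converge in $C^{q+5}$, uniformly in the data. By \eqref{eq:P0}, each coefficient of $y_0$ is at most $C\ep/|d(k,m)|$. Hence $y_0\to0$ in $C^{q+5}$.

It follows that $\hat N-N\to0$ in $C^1$ and that $M=I+o(1)+O(|\zeta|)$. This proves (1). It also shows that $F-h(\Xi,\vp)$ is bounded in $C^q$. In particular, $F$ and its first two $y$-derivatives are equicontinuous in $y$. Now (2) follows from \eqref{eq:F0} and \eqref{eq:F1}.

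For (3), cut $h$ off outside a neighbourhood of the range of $\Xi$, and write $h=\sum_i h_i$ with $h_i=(\cS_i-\cS_{i-1})h$. By \eqref{eq:Jackson}, $\norm{h_i}_{C^0}\le C2^{-i}$. By \eqref{eq:Bernstein}, the derivatives of $h_i(\Xi,\vp)$ of order at most $q$ in $(x,y)$ are $O(2^{-i}\rho_i^{-q})$. Those in $\vp$ are $O(2^{-i}\sigma_i^{-q})$, because $\sigma_i\le\rho_i$. By \eqref{eq:Jackson} again, $h_i$ contributes at most
\[
C2^{-i}\min\{1,2^{-(j-i)q/s}\}
\]
to $F-\cS_jF$. Since $q>s$, the sum over $i$ is $O(2^{-j})$. So is the contribution of $F-h(\Xi,\vp)$.
\end{proof}

\section{Proof of the KAM theorems}\label{sec:proof}

\subsection{One step of the iteration}
Fix $\cU=\cU(\rho,\sigma)$ and numbers
\[
1\le w\le D\le D',\qquad D\ge\Delta(\rho,\sigma),\qquad D'\ge\Delta'(\rho,\sigma).
\]
For $F$ analytic on $\cU$, we supplement \eqref{eq:fbT} with
\[
W=X^{-1}\big(T_F-[T_F]\big),\qquad
\fm(F)=\max\big\{\norm{\Dif_y^2F},\ |\aver{T_F}^{-1}|,\ \norm W/w\big\}.
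\]
Here $\norm\cdot$ is the supremum on the domain of $F$. Lemma \ref{lem:coho} alone would bound $W$ by a multiple of $D$. The parameter $w$ records that $W$ can be much smaller.

\begin{lemma}[Iterative lemma]\label{lem:step}
Let $0<t\le\frac12$. Assume that
\begin{equation}\label{eq:stephyp}
\fm(F)\le\Lambda_1,\qquad\norm f\le\epsilon,\qquad\norm b\le w\epsilon/\rho,
\end{equation}
and put
\begin{equation}\label{eq:nu}
\nu=\frac{\epsilon}{\rho^2}\Big(\frac{D^3}{w}+D'w\Big).
\end{equation}
There is $C=C(n,\ell,p,c_*,\Lambda_1)$ such that the following holds with $C_t=Ct^{-C}$. If $C_t\nu\le1$, there is an analytic map $\Phi:(1-t)\cU\to\cU$ that preserves $\vp$, is symplectic in $(x,y)$ and affine in $y$, and transforms $\omega\cdot y+F$ into $\omega\cdot y+F^+$. It satisfies
\begin{gather}
\norm{\Phi-\mathrm{id}}+\rho\norm{\Dif_{x,y}(\Phi-\mathrm{id})}+\sigma\norm{\Dif_\vp(\Phi-\mathrm{id})}\le C_t\nu\rho,\label{eq:Phi}\\
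\norm{f^+}\le C_t\nu\epsilon,\qquad\norm{b^+}\le C_t\nu\,w\epsilon/\rho,\qquad\fm(F^+)\le\fm(F)+C_t\nu .\label{eq:new}
\end{gather}
The $x$-component of $\Phi$ does not depend on $y$.
\end{lemma}

\begin{proof}
We write $\lesssim$ for inequalities up to a factor of the form $Ct^{-C}$. Each use of Cauchy's estimates, of Lemma \ref{lem:coho} or of a composition costs a fraction $t/20$ of the domain. We omit the argument $\vp$, write $T$ for $T_F$, and assume $F|_{y=0}=f$. Put $\delta=D^2\epsilon/\rho^2$. Then
\begin{equation}\label{eq:delta}
\delta\le\nu,\qquad\delta D\le\nu w .
\end{equation}

\smallskip\noindent\emph{Step 1: Correction of the actions.} Define
\[
S=-X^{-1}f,\qquad c=-\aver T^{-1}\aver{b+W\nabla f},\qquad v=c+\nabla S,\qquad\beta=b+Tv .
\]
Since $[f]=0$ and $w\le D$, we have $|c|\lesssim w\epsilon/\rho$ and $|v|+|\beta|\lesssim D\epsilon/\rho\le\delta\rho$.

\smallskip\noindent\emph{Step 2: Correction of the angles.} The oscillating part is $u=X^{-1}(\beta-[\beta])$, and $|u|\lesssim\delta\rho$. To treat $[\beta]$ we integrate by parts. As $[\nabla S]=0$,
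\[
[T\nabla S]=[(XW)\nabla S]=X[W\nabla S]+[W\nabla f].
\]
Hence $[\beta]=X[W\nabla S]+g_1$, where $g_1=[b+W\nabla f]+[T]c$. The choice of $c$ gives $\aver{g_1}=0$, and $|g_1|\lesssim w\epsilon/\rho$. Therefore
\[
g(\vp):=[W\nabla S]+X^{-1}g_1\quad\text{satisfies}\quad Xg=[\beta],\qquad|g|\lesssim D'w\epsilon/\rho\le\nu\rho .
\]

\smallskip\noindent\emph{Step 3: The transformation.} We compose the two corrections of the angles instead of adding them, so that the size of $g$ does not enter the new error. Put
\begin{gather*}
x'=x+g,\qquad U=x'+u(x'),\qquad Y=\Dif_xU=I+\Dif_xu(x'),\\
\Phi(x,y)=\big(U,\ v(U)+Y^{-\top}y\big).
\end{gather*}
We have $|Y-I|\lesssim\delta$ and $|\Phi-\mathrm{id}|\lesssim\nu\rho$. Thus all the compositions are defined if $C_t\nu\le1$, and \eqref{eq:Phi} follows from Cauchy's estimates.

The translation of $y$ by $v$ adds $XS=-f$ to the Hamiltonian, up to a constant. The cotangent lift of $x\mapsto U$ subtracts $Y^{-\top}y\cdot X(U-x)$. Consequently
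\[
F^+=F\circ\Phi-f(U)-Y^{-\top}y\cdot X(U-x),\qquad X(U-x)=\beta(x')+\Dif_xu(x')[\beta].
\]

\smallskip\noindent\emph{Step 4: The new error.} By Taylor's formula,
\[
\big|F^+|_{y=0}\big|=|F(U,v(U))-f(U)|\lesssim\norm b\norm v+\norm v^2\lesssim\delta\epsilon .
\]
Next,
\[
Yb^+=\big(\nabla_yF(U,v(U))-\beta(U)\big)+\big(\beta(U)-\beta(x')\big)-\Dif_xu(x')[\beta].
\]
The first term is $\lesssim\norm v^2/\rho\lesssim\delta\epsilon/\rho$. The other two are $\lesssim\delta D\epsilon/\rho$. By \eqref{eq:delta}, this proves the first two bounds in \eqref{eq:new}.

\smallskip\noindent\emph{Step 5: The new torsion.} We have $\Dif_y^2F^+=Y^{-1}(\Dif_y^2F\circ\Phi)Y^{-\top}$. Hence $\norm{\Dif_y^2F^+}-\norm{\Dif_y^2F}\lesssim\delta$, and $T_{F^+}=T(x')+R$ with $|R|\lesssim\delta$. The translation by $g(\vp)$ does not change averages in $x$. So $|\aver{T_{F^+}}^{-1}|-|\aver T^{-1}|\lesssim\delta$, and
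\[
X\big(W^+-W(x')\big)=R-[R]-\Dif_xW(x')\,[\beta].
\]
Both $W^+-W(x')$ and the right-hand side have zero average in $x$. The right-hand side is $\lesssim\delta+wD\epsilon/\rho^2\lesssim\delta$. Lemma \ref{lem:coho} gives $|W^+-W(x')|\lesssim\delta D\le\nu w$, which completes \eqref{eq:new}.
\end{proof}

\subsection{Convergence for analytic data}

\begin{proof}[Proof of Theorem \ref{th:analytic}]
Fix $\lambda<\lambda_\infty<\lambda_0<1$ and put $\lambda_j=\lambda_\infty+2^{-j}(\lambda_0-\lambda_\infty)$. At every step we take
\[
w=D=D'=\gamma^{-1}(\lambda\rho)^{-\tau_1}(\lambda\sigma)^{-\tau_2}.
\]
Apply Lemma \ref{lem:NFan} on a domain slightly larger than $\lambda_0\cU(\rho,\sigma)$, and Lemma \ref{lem:coho} to bound $W$. Then \eqref{eq:stephyp} holds on $\lambda_0\cU(\rho,\sigma)$ with $\fm(F)\le C$ and $\epsilon_0=C\rho\norm E_{\rho,\sigma}$. Thus $\nu_0\le C\mu$.

We use Lemma \ref{lem:step} to pass from $\lambda_j\cU(\rho,\sigma)$ to $\lambda_{j+1}\cU(\rho,\sigma)$, with $t_j=1-\lambda_{j+1}/\lambda_j$ and $\epsilon_{j+1}=C_{t_j}\nu_j\epsilon_j$. Then $\nu_{j+1}\le C2^{Cj}\nu_j^2$. For small $\mu$ this gives $\sum_jC_{t_j}\nu_j\le C\mu\le1$. So $\fm$ increases by at most $1$ in total, and the iteration continues indefinitely.

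By \eqref{eq:Phi}, the compositions $\Phi_0\circ\dots\circ\Phi_j$ have $(x,y)$-derivatives bounded by $2$. Their restrictions to $y=0$ converge on $\TT_{\lambda_\infty\rho,\lambda_\infty\sigma}$ to a map $\Gamma$ with $|\Gamma-(\te,0)|\le C\mu\rho$. These restrictions are Lagrangian and their invariance errors tend to zero. Hence $K_\infty=\Xi(\Gamma,\vp)$ is an invariant Lagrangian torus. Since $K=\Xi(\te,y_0,\vp)$, we get $|K_\infty-K|\le C\mu\rho$. Cauchy's estimates give the bound for the derivative.
\end{proof}

\subsection{Convergence for finitely differentiable data}

\begin{proposition}\label{pr:criterion}
Let $r\le s$ and $\kappa>0$. Assume that, for some $p$, there are sequences $1\le w_j\le D_j\le D_j'$ such that $w_j$ is non-decreasing, $D_j\ge\Delta(\rho_j,\sigma_j)$, $D_j'\ge\Delta'(\rho_j,\sigma_j)$ and
\begin{equation}\label{eq:criterion}
2^{-j}\rho_j^{-2}\Big(\frac{D_j^3}{w_j}+D_j'w_j\Big)\le C2^{-\kappa j}.
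\end{equation}
Then $\KAM(s,r)$ holds, and $K_\infty\in C^{\lambda s,\lambda r}$ for $0<\lambda<\kappa+1/s$.
\end{proposition}

\begin{proof}
Take $F$ from Lemma \ref{lem:NFdiff}. Put $F_j=\cS_jF$ and $R_j=F_j-F_{j-1}$. By \eqref{eq:Bernstein},
\begin{equation}\label{eq:Rj}
|\Dif_{x,y}^iR_j|\le C2^{-j}\rho_j^{-i}\qquad(i=0,1,2)
\end{equation}
wherever $|\mathrm{Im}(x,y)|/\rho_j$ and $|\mathrm{Im}\,\vp|/\sigma_j$ are at most a given constant. Since $s>2$, $F_j\to F$ uniformly on the real domain, together with two derivatives in $(x,y)$.

We take $c_*=1$ and $\cU_j=\cU(\rho_j,\sigma_j)$. Define $t$ by $1-2t=2^{-1/s}$, so that $\cU_{j+1}\subset(1-2t)\cU_j$. Put $\epsilon_j=C_02^{-j}$, and let $\nu_j\le CC_02^{-\kappa j}$ be the corresponding number \eqref{eq:nu}. We choose first $C_0$ large, then an index $J$ large, and finally $\ep$ small. No constant below depends on $J$.

\smallskip\noindent\emph{Step 1: The initial scale.} We check \eqref{eq:stephyp} for $F_J$ on $\cU_J$. For small $\ep$, the functions $f$ and $b$ of $F$ are at most $2^{-J}$. By \eqref{eq:Rj}, those of $F_J$ are at most $C2^{-J}$ and $C2^{-J}/\rho_J$ on the real torus. By \eqref{eq:Bernstein}, the same holds on $\cU_J$.

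Summing \eqref{eq:Rj} over $j\le J$ bounds $\Dif_y^2F_J$. Hypothesis $H_3$ and Lemma \ref{lem:NFdiff}(2) bound $\aver{T_{F_J}}^{-1}$. Finally, we apply Lemma \ref{lem:coho} to each $R_j$ on its own strip $\TT_{2\rho_j,2\sigma_j}$. Since $D_j\le D_j^3/w_j$, we get from \eqref{eq:criterion}
\[
\norm W\le C\sum_{j\le J}D_j2^{-j}\rho_j^{-2}\le C .
\]
Thus $\fm(F_J)\le\Lambda_1-1$, with $\Lambda_1$ independent of $J$.

\smallskip\noindent\emph{Step 2: Induction.} Suppose that $\Phi^j=\Phi_J\circ\dots\circ\Phi_{j-1}$ transforms $\omega\cdot y+F_j$ into $\omega\cdot y+G_j$, and that $G_j$ satisfies \eqref{eq:stephyp} on $\cU_j$ with $\epsilon_j$ and $w_j$. For $j=J$ this holds with $\Phi^J=\mathrm{id}$. Lemma \ref{lem:step} gives $\Phi_j$ and $G_j^+$ on $(1-t)\cU_j$.

The ratio $\rho_i/\sigma_i$ is non-decreasing in $i$. Hence, for large $J$, the $(x,y)$-components of $\Phi^{j+1}$ satisfy
\[
|\Dif_{x,y}\Phi^{j+1}|\le2,\qquad|\Dif_\vp\Phi^{j+1}|\le2C_t\sum_{i=J}^j\nu_i\frac{\rho_i}{\sigma_i}\le\frac{\rho_j}{\sigma_j}.
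\]
They are real for real arguments, so their imaginary parts are at most $3\rho_j$. Therefore \eqref{eq:Rj} applies to $R_{j+1}$ on the range of $\Phi^{j+1}$. As $\Phi^{j+1}$ is affine in $y$,
\[
|\Dif_y^i(R_{j+1}\circ\Phi^{j+1})|\le C_12^{-j}\rho_j^{-i}\quad\text{on }(1-t)\cU_j\qquad(i=0,1,2),
\]
with $C_1$ independent of $C_0$.

The next Hamiltonian is given by $G_{j+1}=G_j^++R_{j+1}\circ\Phi^{j+1}$. Its functions $f$ and $b$ satisfy
\[
\norm f\le C_t\nu_j\epsilon_j+2C_12^{-j},\qquad\norm b\le(C_t\nu_j\epsilon_j+C_12^{-j})\,w_j/\rho_j .
\]
If $C_0\ge8C_1$ and $C_t\nu_j\le\frac14$, these are at most $\epsilon_{j+1}$ and $w_{j+1}\epsilon_{j+1}/\rho_{j+1}$. By Lemma \ref{lem:coho}, the added term changes $W$ on $\cU_{j+1}$ by at most $CD_j2^{-j}\rho_j^{-2}\le C\nu_j$. Since $w_{j+1}\ge w_j$, we obtain $\fm(G_{j+1})\le\fm(G_j)+C\nu_j$. The sum of these increments is at most $1$ for large $J$, and the induction closes.

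\smallskip\noindent\emph{Step 3: The limit.} The Lagrangian tori $\Gamma_j=\Phi^j|_{y=0}$ satisfy
\[
\norm{\Gamma_{j+1}-\Gamma_j}_{\rho_{j+1},\sigma_{j+1}}\le C\nu_j\rho_j\le C2^{-(\kappa+1/s)j}.
\]
By Cauchy's estimates and interpolation, they converge in $C^{\lambda s,\lambda r}$ for $\lambda<\kappa+1/s$. The limit $\Gamma$ is $C2^{-\kappa J}$-close to $(\te,0)$, so it lies where the cut-off equals $1$. On the real torus, the invariance error of $\Gamma_j$ for $\omega\cdot y+F_j$ is at most $Cw_j\epsilon_j/\rho_j\le C\nu_j$. Passing to the limit in the integral form of the equations shows that $\Gamma$ is invariant for $\omega\cdot y+F$.

Hence $K_\infty=\Xi(\Gamma,\vp)$ is an invariant Lagrangian torus. It has the regularity of $\Gamma$, because \eqref{eq:criterion} forces $\kappa+1/s<1$ and $\Xi\in C^q$. It is $\eta$-close to $K=\Xi(\te,y_0,\vp)$ for large $J$ and small $\ep$.
\end{proof}

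\begin{proof}[Proof of Theorem \ref{th:finite}]
By \eqref{eq:DeltaDC} we may take $w_j=D_j=D_j'=\gamma^{-1}\rho_j^{-\tau_1}\sigma_j^{-\tau_2}$. Then \eqref{eq:criterion} holds with $\kappa=1-2(\tau_1+1)/s-2\tau_2/r$.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem \ref{th:ae}]
Replace $r$ by $\min\{r,s\}$. Apply Lemma \ref{lem:metric}(1) and Theorem \ref{th:finite}, with $\tau_1>n$ and $\tau_2>\ell-1$ close to these bounds.
\end{proof}

\begin{proof}[Proof of the positive part of Theorem \ref{th:every}]
Assume $(\mathcal C_{r_0})$ with $r_0<r$, and put $\varrho=r_0/r<1$. Take $s\ge r$ and $p\ge\tau_0+2r_0$. Let $D_j$ and $D_j'$ be $\Delta(\rho_j,\sigma_j)$ and $\Delta'(\rho_j,\sigma_j)$ multiplied by $\max\{1,|\omega_1|\}$. Then $1\le D_j\le D_j'$, and $D_j$ is non-decreasing.

For $i\le j$, put $u=\max\{1,\rho_i|k|,\sigma_i|m|\}$ and $u'=\max\{1,\rho_j|k'|,\sigma_j|m'|\}$. We have
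\[
|k,k'|_+\le uu'/\rho_j,\qquad|m|_+\le u/\sigma_i,\qquad|m,m'|_+\le uu'/\sigma_j .
\]
So $(\mathcal C_{r_0})$ gives
\begin{equation}\label{eq:DiDj}
D_i^3D_j'\le C\rho_j^{-\tau_0}\,2^{\varrho(i+j)}\qquad(i\le j).
\end{equation}
Define
\[
w_j=\max_{i\le j}\,\min\{D_i,\ 2^{-\varrho i}D_i^3\}.
\]
This sequence is non-decreasing, and $1\le w_0\le w_j\le D_j$. By \eqref{eq:DiDj}, $D_j'w_j\le C\rho_j^{-\tau_0}2^{\varrho j}$. By \eqref{eq:DiDj} with $i=j$,
\[
D_j^3/w_j\le\max\{D_j^2,\ 2^{\varrho j}\}\le C\rho_j^{-\tau_0}2^{\varrho j}.
\]
Thus \eqref{eq:criterion} holds with $\kappa=1-r_0/r-(\tau_0+2)/s$, which is positive for large $s$.
\end{proof}

\section{Proof of the converse statements}\label{sec:converse}

We work in $\TT^n\times\RR^n$ with the canonical structures, and put
\[
h_0=\omega\cdot y+\tfrac12|y|_2^2,\qquad K_0(\te,\vp)=(\te,0).
\]
For $h=h_0+V(x,\vp)$, the torus $K_0$ has torsion $I$ and error $(0,-\nabla_xV)$. Hypotheses $H_1$--$H_3$ hold on $\cB=\{|\mathrm{Im}\,x|<2,\ |y|<1\}$. Hence $\KAM(s,r)$ implies that, given $\eta>0$, $h_0+V$ has an invariant torus $\eta$-close to $K_0$ whenever $\norm V_{C^{s,r}}$ is small enough.

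Given $(k,m)$ with $k\ne0$, we write $d=d(k,m)$ and $\psi=k\cdot x+m\cdot\vp$. Changing the sign of $(k,m)$, we may assume $d>0$. If $V=|k|_2^{-2}\,U(\psi,\vp)$, then along solutions
\begin{equation}\label{eq:psi}
\dot\psi=d+k\cdot y,\qquad\ddot\psi=-\partial_\psi U(\psi,\vp).
\end{equation}

\subsection{One resonance}

\begin{lemma}\label{lem:pend}
Let $\Upsilon:\TT^\ell\to[0,1]$ be smooth, with $\aver\Upsilon>0$. There are $\eta_0,d_0>0$, independent of $(k,m)$, such that for $d<d_0$ and
\[
V=\frac{d^2}{2\pi|k|_2^2}\,\Upsilon(\vp)\cos2\pi\psi,
\]
the Hamiltonian $h_0+V$ has no invariant torus $\eta_0$-close to $K_0$. If $\Upsilon\equiv1$, we can take $d_0=\infty$.
\end{lemma}

\begin{proof}
Take $\eta_0=\aver\Upsilon/(1000n)$, and suppose that $(\te+u,v)$ is such a torus. Then $v$ is the derivative of $u$ along the linear flow. So $k\cdot v$ has zero average and vanishes at some point $(\te_0,\vp_0)$. For $\xi\in[0,1]$, let $\psi_\xi(t)$ be the lifted value of $\psi$ on the orbit with parameters $(\te_0+\xi k/|k|_2^2,\vp_0)$. Then
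\[
|\partial_\xi\psi_\xi(t)-1|\le n\eta_0,\qquad\dot\psi_0(0)=d,\qquad\ddot\psi_\xi=d^2\,\Upsilon(\vp_0+\alpha t)\sin2\pi\psi_\xi .
\]
For $|t|\le t_0:=1/(10d)$ it follows that
\[
|\psi_\xi(t)-\psi_0(0)-\xi|\le\tfrac1{10}+\tfrac1{200}+n\eta_0<\tfrac16 .
\]
Choose $\xi_\pm$ with $\psi_0(0)+\xi_\pm\equiv\pm\frac14$ modulo $1$. Then $\pm\sin2\pi\psi_{\xi_\pm}\ge\frac12$ on $[-t_0,t_0]$. So $J=\psi_{\xi_+}-\psi_{\xi_-}$ satisfies $\ddot J\ge d^2\Upsilon$ there, while $|J-(\xi_+-\xi_-)|\le n\eta_0$. Hence
\[
4n\eta_0\ge J(t_0)+J(-t_0)-2J(0)\ge d^2\int_{-t_0}^{t_0}(t_0-|t|)\,\Upsilon(\vp_0+\alpha t)\,\dif t .
\]
The right-hand side equals $1/100$ if $\Upsilon\equiv1$. In general it tends to $\aver\Upsilon/100$ as $d\to0$, uniformly in $\vp_0$, by unique ergodicity. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the negative part of Theorem \ref{th:ae}]
Suppose that \eqref{eq:region} fails, and first that $r\le s$. For almost every frequency, Lemma \ref{lem:metric}(2) gives a sequence of modes with
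\begin{equation}\label{eq:modes}
|k|\to\infty,\qquad|m|\le C|k|^{s/r},\qquad d=o\big(|k|^{-n-(\ell-1)s/r}\big).
\end{equation}
The potentials of Lemma \ref{lem:pend} with $\Upsilon\equiv1$ satisfy
\[
\norm V_{C^{s,r}}\le Cd^2|k|^{s-2}=o\big(|k|^{s-2(n+1)-2(\ell-1)s/r}\big)=o(1).
\]
So $\KAM(s,r)$ fails.

Now let $r>s$, so that $s\le2(n+\ell)$. Take modes with $|k|\to\infty$, $|m|\le C|k|$ and $d=o(|k|^{1-n-\ell})$. Fix $\Upsilon$ and a smooth $\Upsilon_1$, both compactly supported in $(-\frac12,\frac12)^\ell$, with $\Upsilon_1=1$ on the support of $\Upsilon$. The periodic extensions of
\[
g(\vp)=\Upsilon_1(\vp)\,(m\cdot\vp)\,k/|k|_2^2
\]
are bounded in every $C^q$ norm, uniformly along the sequence. The shift $x\mapsto x+g(\vp)$ carries $K_0$ to $K=(\te+g,0)$, and carries the system of Lemma \ref{lem:pend} to that of
\[
h=h_0+y\cdot Xg+\frac{d^2}{2\pi|k|_2^2}\,\Upsilon(\vp)\cos2\pi k\cdot x .
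\]
The torus $K$ is invariant for $h_0+y\cdot Xg$ and has torsion $I$. The last term of $h$ has $C^{s,r}$ norm at most $Cd^2|k|^{s-2}=o(1)$. No invariant torus of $h$ is $\eta_0$-close to $K$, so $\KAM(s,r)$ fails again.
\end{proof}

\begin{remark}\label{rm:sharp}
Lemma \ref{lem:pend} with $\Upsilon\equiv1$ has two further consequences. First, let $\ell\ge2$ and take the modes of Lemma \ref{lem:metric}(3). The potentials are multiples of $\cos2\pi(x_1+m\cdot\vp)$ with amplitude $o(|m|^{-2(\ell-1)})$. So even analyticity in $z$ does not make $r=2(\ell-1)$ admissible.

Second, for $\rho=1/|k|$ and $\sigma=1/|k,m|_+$ we have $\norm E_{\rho,\sigma}\le Cd^2\rho$. Therefore \eqref{eq:small} is optimal up to a constant along any sequence of modes with $k\neq0$ for which the two sides of \eqref{eq:DC} are comparable.
\end{remark}

\subsection{Two beating resonances}

\begin{lemma}\label{lem:beat}
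Let $0<d':=m'\cdot\alpha\le d$ and $0<\beta_1\le\beta_0\le d/4$. There is a trigonometric polynomial $V$ with
\[
\norm V_{C^{s,r}}\le Cd\,|k|^s\big(\beta_0|m|_+^r+\beta_1|m,m'|_+^r\big)
\]
and the following property. If $h_0+V$ has an invariant torus $\frac14$-close to $K_0$, then
\[
\beta_0\beta_1\le C|k|\,d\,d' .
\]
Here $C$ depends only on $n,\ell,s,r$.
\end{lemma}

\begin{proof}
Put $\xi=m'\cdot\vp$, so that $\dot\xi=d'$. Define
\[
\beta(\xi)=\beta_0+\beta_1\cos2\pi\xi,\qquad Y(\psi,\xi)=c+\beta(\xi)\cos2\pi\psi,\qquad\varpi(\xi)=\sqrt{c^2-\beta(\xi)^2}.
\]
Since $0\le\beta\le d/2$, we can choose $c\in[d,2d]$ with $\int_0^1\varpi=d$. Let $V=|k|_2^{-2}U$, where
\[
U=-\tfrac12(Y^2-c^2)-\frac{d'}{2\pi}\,\beta'(\xi)\sin2\pi\psi .
\]
This is a trigonometric polynomial of degree two in each of $\psi$ and $\xi$. Its terms independent of $\xi$ have coefficients $O(d\beta_0)$, and the others have coefficients $O(d\beta_1)$. This gives the bound for $V$.

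We have $-\partial_\psi U=Y\partial_\psi Y+d'\partial_\xi Y$. So the surface $\dot\psi=Y(\psi,\xi)$ is invariant for \eqref{eq:psi}. Every solution therefore satisfies either $\dot\psi\ge Y$ for all times or $\dot\psi\le Y$ for all times. Let
\[
\Theta(\psi,\xi)=\varpi(\xi)\int_0^\psi\frac{\dif\psi'}{Y(\psi',\xi)} .
\]
Since $\int_0^1Y^{-1}\dif\psi=1/\varpi$, the function $\Theta-\psi$ is $1$-periodic in $\psi$. It depends on $\xi$ only through $\beta/c\in[0,\frac12]$, and smoothly. Hence $|\Theta-\psi|+|\partial_\xi\Theta|\le C$. In the first case above we get $\dot\Theta\ge\varpi-Cd'$, and in the second $\dot\Theta\le\varpi+Cd'$.

For $|\xi|\le\frac14$,
\[
\varpi(\xi+\tfrac12)-\varpi(\xi)=\frac{4\beta_0\beta_1\cos2\pi\xi}{\varpi(\xi+\frac12)+\varpi(\xi)}\ge\frac{\beta_0\beta_1}{d}\cos2\pi\xi .
\]
As $\varpi-d$ has zero average, it follows that
\[
\int_{1/4}^{3/4}(\varpi-d)\,\dif\xi=-\int_{-1/4}^{1/4}(\varpi-d)\,\dif\xi\ge\frac{\beta_0\beta_1}{2\pi d}.
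\]
Integrate $\dot\Theta-d$ while $\xi$ crosses $[\frac14,\frac34]$ in the first case, and $[-\frac14,\frac14]$ in the second. We find that, on every solution, $\psi(t)-td$ has oscillation at least $\beta_0\beta_1/(2\pi dd')-C$. On an invariant torus $\frac14$-close to $K_0$, this oscillation is at most $n|k|$.
\end{proof}

\begin{proof}[Proof of the negative part of Theorem \ref{th:every}]
We show that $\KAM(s,r)$ implies $(\mathcal C_r)$ with $\tau_0=2s+1$. The potentials of Lemma \ref{lem:pend} with $\Upsilon\equiv1$ cannot be small in $C^{s,r}$. So there is $\gamma_1>0$ with
\begin{equation}\label{eq:single}
d(k,m)^2\ge\gamma_1|k|^{-s}|m|_+^{-r}\qquad(k\ne0).
\end{equation}
This already gives the inequality in $(\mathcal C_r)$ when $k'\ne0$, because $|m|_+^{3/2}|m'|_+^{1/2}\le|m|_+|m,m'|_+$. It also gives it when $|d(k',m')|\ge|d(k,m)|$.

In the remaining case $k'=0$, and after changing signs $0<d'=m'\cdot\alpha\le d$. For a small fixed $\delta\le\gamma_1/4$, take
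\[
\beta_0=\frac{\delta}{d\,|k|^s|m|_+^r},\qquad\beta_1=\frac{\delta}{d\,|k|^s|m,m'|_+^r}.
\]
By \eqref{eq:single}, $\beta_1\le\beta_0\le d/4$. The potential of Lemma \ref{lem:beat} has norm at most $C\delta$, so there is an invariant torus $\frac14$-close to $K_0$. The lemma then gives
\[
d^3d'\ge C^{-1}\delta^2\,|k|^{-2s-1}\,|m|_+^{-r}\,|m,m'|_+^{-r}.\qedhere
\]
\end{proof}

\subsection{Destruction of the invariant graphs}

\begin{proposition}\label{pr:destroy}
Let $r\le s$ and $\frac{n+1}s+\frac{\ell-1}r>\frac12$. For almost every $(\omega,\alpha)$ there are smooth potentials $V$, arbitrarily small in $C^{s,r}$, such that $h_0+V$ has no invariant family of $C^1$ Lagrangian graphs $y=\Gamma(x,\vp)$ whose orbits all have rotation vector $\omega$.
\end{proposition}

\begin{proof}
Take the modes \eqref{eq:modes}. Put $\lambda=d^{1-\delta}$ and $V=-|k|_2^{-2}(\lambda^2\sin^2\pi\psi+R)$, where $R$ is the periodic extension of
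\[
d^{\,Q}\,\chi\big((\psi-\tfrac12)/d\big)\,\chi(4\vp_1).
\]
By the strict inequality, $\lambda^2|k|^{s-2}\to0$ for a small $\delta>0$. Also $|k,m|_+\le d^{-C}$. Hence $V\to0$ in $C^{s,r}$ if $Q$ is large.

Suppose that the graphs exist, and take an orbit on them with $\psi(0)=\frac12$ and $\vp(0)=0$. By Weierstrass' theorem on extremal fields, orbits on invariant $C^1$ Lagrangian graphs minimize the action with fixed endpoints in the universal cover. Varying in the direction of $k$ shows that $\psi$ minimizes
\[
\mathcal A=\int\big(\tfrac12\dot\psi^2+\lambda^2\sin^2\pi\psi+R(\psi,\alpha_1t)\big)\,\dif t
\]
on every interval. This Lagrangian has period $t_1=1/|\alpha_1|$ in time. Minimal solutions of such a problem do not cross their translates \cite[Chapter 2]{Mos03}. So $\psi(t+jt_1)-\psi(t)-1$ has constant sign for each integer $j$. Choose $j$ with $\frac12\le jt_1d<1$. The sign is negative, because $\psi(t)/t\to d$. Hence there are $t_-<0<t_+$ with
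\[
\psi(t_-)=0,\qquad\psi(t_+)=1,\qquad t_+-t_-\ge1/(2d).
\]

On $[t_-,t_+]$ we have $\mathcal A\ge\mathcal A_0+\int R\,\dif t$, where $\mathcal A_0=\int_0^1\sqrt2\lambda\sin\pi\psi\,\dif\psi$ is the action of the separatrix $\dot\psi=\sqrt2\lambda\sin\pi\psi$. As a competitor, take a separatrix that crosses $\frac12$ when $\vp_1=\frac12$, within time $t_1$ of the midpoint of the interval. Replace it by linear pieces on unit intervals at both ends, to match the endpoints. It spends a time $O(d/\lambda)=o(1)$ in $|\psi-\frac12|\le d$, so $R$ vanishes along it. Its action is at most $\mathcal A_0+Ce^{-c\lambda/d}$.

Thus the orbit satisfies $\int R\,\dif t\le C\exp(-cd^{-\delta})$, and $\int\dot\psi^2\dif t\le1$ for small $d$. The second bound gives $|\psi(t)-\frac12|\le d/2$ for $0\le t\le d^2/4$. So $\int R\,\dif t\ge d^{\,Q+2}/4$, which contradicts the first bound for small $d$.
\end{proof}

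\appendix

\section{Arithmetic properties of the frequencies}

The next lemma is an instance of the classical metric theory \cite{Spr79}. We write $e_1$ for the first basis vector of $\ZZ^n$.

\begin{lemma}\label{lem:metric}
Fix $\tau_1>n$, $\tau_2>\ell-1$ and $\varsigma\ge1$. Almost every $(\omega,\alpha)$ has the following properties.
\begin{enumerate}
\item It belongs to $\DC(\gamma,\tau_1,\tau_2)$ for some $\gamma$.
\item There are modes with $|k|\to\infty$, $|m|\le C|k|^\varsigma$ and $d(k,m)=o(|k|^{-n-(\ell-1)\varsigma})$.
\item If $\ell\ge2$, there are modes with $|m|\to\infty$ and $d(e_1,m)=o(|m|^{1-\ell})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=(\omega,\alpha_1,\dots,\alpha_{\ell-1})/\alpha_\ell$ and $v=(k,m_1,\dots,m_{\ell-1})$. The minimum of $|d(k,m)|$ over $m_\ell$ is $|\alpha_\ell|\dist(v\cdot\xi,\ZZ)$, and it is attained at some $m_\ell=O(|v|)$. For $v\ne0$ and $\delta_v\le\frac12$, the event $\dist(v\cdot\xi,\ZZ)<\delta_v$ has probability $2\delta_v$ on $\TT^{n+\ell-1}$. Two such events are independent when the vectors $v$ are linearly independent.

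For (1), the series of $\delta_v=|k|_+^{-\tau_1}|v|^{-\tau_2}$ converges, and the Borel--Cantelli lemma applies.

For (2) and (3) we use the divergence half of that lemma, which holds for pairwise independent events. Suppose that $n+\ell\ge3$. For large $j$, consider the primitive vectors $v$ with $2^{j-1}<k_1\le|k|\le2^j$ and $|m_i|\le2^{\varsigma j}$ for $i<\ell$. There are at least $c\,2^{j(n+(\ell-1)\varsigma)}$ of them, because a positive proportion of the choices of the first two coordinates are coprime. All these vectors are pairwise linearly independent. Taking $\delta_v=j^{-1}2^{-j(n+(\ell-1)\varsigma)}$ gives a divergent series, and (2) follows. For $n=\ell=1$, (2) says that almost no number is badly approximable. For (3), take all $v$ with $k=e_1$, and $\delta_v=|v|^{1-\ell}/\log|v|$ for large $|v|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:values}]
Write $M=|m|_+$ and $M'=|m,m'|_+$, so that $M\le M'$.

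(1) Condition \eqref{eq:DC} gives $|d(k,m)|\ge\gamma|k|_+^{-\tau_1-\tau_2}|m|_+^{-\tau_2}$. Since $M^3M'\le(MM')^2$, condition $(\mathcal C_{2\tau_2})$ holds. Conversely, $(\mathcal C_r)$ with $(k,m)=(e_1,0)$ is a Diophantine condition on $d(k',m')$.

(2) The upper bound follows from (1) and Lemma \ref{lem:metric}(1). For the lower bound when $\ell\ge2$, take $(k',m')=(k,m)$ along the modes of Lemma \ref{lem:metric}(3).

(3) Let $\delta>0$. The Borel--Cantelli lemma in the variable $\omega$ shows that, for almost every $\omega$, there is $\gamma>0$ with
\[
|d(k,m)|\ge\gamma|k|^{-n-1}|m|_+^{-1-\delta}\qquad(k\ne0).
\]
As $\tau_\alpha\ge1$, we may also assume that $|d(k',m')|\ge\gamma|k'|_+^{-n-1}|m'|_+^{-\tau_\alpha-\delta}$ for all $(k',m')\neq0$. If $r\ge\tau_\alpha$ and $2r\ge3+\tau_\alpha$, then $M^3(M')^{\tau_\alpha}\le(MM')^r$. Letting $\delta\to0$ gives the upper bound.

Taking $(k,m)=(e_1,0)$ and $k'=0$ shows that $r_*\ge\tau_\alpha$. Finally, there is a sequence of convergents $p/q$ of $\alpha_1/\alpha_2$ such that $m'=(q,-p)$ satisfies $|m'\cdot\alpha|\le q^{-\tau_\alpha+o(1)}$. The points $i\alpha_1/\alpha_2$ with $0\le i<q$ are $2/q$-dense modulo $1$. So there is $m$ with $|m|\le Cq$ and $|d(e_1,m)|\le C/q$. For these modes, $(\mathcal C_r)$ forces $2r\ge3+\tau_\alpha$.
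\end{proof}

\end{document}
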